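# Complete asymptotic expansions in the counting central limit theorem for representations of hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ρ be a strongly irreducible proximal representation of a hyperbolic group. Cantrell and Sert proved that log‖ρ(g)‖, for g uniform on the word sphere of radius n, satisfies a central limit theorem with error O(log n/√n). We obtain the optimal error O(1/√n), remove the proximality hypothesis, and also treat the spectral radius. We further prove an Edgeworth expansion to every order and a local limit theorem in windows as short as $e^{-c\sqrt n}$. No discreteness, Anosov, Zariski-density or Diophantine hypothesis is needed.

## 1. Introduction

Let $\Gamma$ be a non-elementary Gromov-hyperbolic group with a finite symmetric generating set $S$. Let $S_n$ be the sphere of radius $n$, and let $\mathbb P_n,\mathbb E_n$ refer to the uniform measure on it.

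A representation $\rho:\Gamma\to \mathrm{GL}_d(\mathbb R)$, $d\ge2$, is *strongly irreducible* if it preserves no finite union of proper nonzero subspaces. It is *proximal* if the closure of $\mathbb R\rho(\Gamma)$ contains a matrix of rank one. We write $\|\cdot\|$ for the Euclidean operator norm, $\operatorname{sr}$ for the spectral radius, and $\varphi,\Phi$ for the standard normal density and distribution function.

### Previous results

Cantrell and Sert [CS] proved that if $\rho$ is strongly irreducible and proximal, there are $\Lambda,\sigma>0$ such that, for every operator norm $q$,
$$
\sup_x\Big|\mathbb P_n\Big(\frac{\log q(\rho(g))-n\Lambda}{\sigma\sqrt n}\le x\Big)-\Phi(x)\Big|\le \frac{C\log n}{\sqrt n}.\tag{1.1}
$$
They also proved exponential large deviation bounds under the same hypotheses. To my knowledge, (1.1) is the best counting estimate known for this class of representations.

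Other counting central limit theorems concern combable functions [CF], actions on hyperbolic spaces [GTT], and Green metrics and Anosov representations [CP]. Finer limit laws are known for functions that are Hölder in a coding of $\Gamma$ [Ca], and are announced in [CS] for Anosov representations. That regularity is unavailable here, since $\rho$ need not be discrete or faithful.

More is known for products of independent random matrices.

- The rate $\log n/\sqrt n$ for the norm and the spectral radius is in [XGL1].
- The rate $n^{-1/2}$ is known for norms [CDMP, CSXZ, BM] and for coefficients [DKW].
- There is a local limit theorem for norms without proximality [GQX], and a first-order Edgeworth expansion for coefficients [XGL2].
- The higher-order expansions I know of need additional hypotheses, such as Zariski density in a split semisimple group [FP, Li] or connected supports [Ha].

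These results do not apply to counting measures on spheres.

### New results

Throughout, **$\rho$ is strongly irreducible and its image in $\mathrm{PGL}_d(\mathbb R)$ is not relatively compact.** The second condition is automatic if $\rho$ is proximal.

**Theorem A.** *There are $\Lambda,\sigma>0$ and an integer $p\ge1$ with the following property. Let $q$ be one of:*

1. *the spectral radius;*
2. *any nonzero seminorm on $\mathrm{Mat}_d(\mathbb R)$, if $\rho$ is proximal;*
3. *the norm $\|\cdot\|$, if the Zariski closure of $\rho(\Gamma)$ is stable under transposition.*

*Then there are $c,C>0$ and real polynomials $Q_{k,j}$ of degree at most $3k$, for $k\ge1$ and $j\in\mathbb Z/p\mathbb Z$, such that the following holds. For every $K\ge0$, every $n\ge1$ and every interval $I\subset\mathbb R$, with $j=n\bmod p$,*
$$
\Big|\mathbb P_n\Big(\frac{\log q(\rho(g))-n\Lambda}{\sigma\sqrt n}\in I\Big)-\int_I\Big(1+\sum_{k=1}^K\frac{Q_{k,j}(x)}{n^{k/2}}\Big)\varphi(x)\,dx\Big|
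\le C_K\frac{\min(|I|,1)}{n^{(K+1)/2}}+Ce^{-c\sqrt n}.
$$
*Moreover, $\mathbb P_n(|\log q(\rho(g))-n\Lambda|>\varepsilon n)$ decays exponentially for each $\varepsilon>0$.*

Here $\log0=-\infty$. Case 2 includes all matrix norms, the length of the image of a fixed vector, and the absolute value of a matrix entry or of the trace. The condition in case 3 can always be arranged by changing the inner product [Mo].

**Corollary B (optimal Berry–Esseen bound).** *If $q$ is any norm on $\mathrm{Mat}_d(\mathbb R)$, or is as in Theorem A, then the left side of (1.1) is at most $C/\sqrt n$. For every proximal $\rho$ there is an operator norm for which it is at least $c/\sqrt n$ for all large $n$.*

**Corollary C (local limit theorem).** *For $q$ as in Theorem A there is $c>0$ such that, uniformly in $x\in\mathbb R$ and $e^{-c\sqrt n}\le\eta\le1$,*
$$
\frac{\sigma\sqrt n}{\eta}\,\mathbb P_n\big(\log q(\rho(g))-n\Lambda\in[x,x+\eta]\big)=\varphi\Big(\frac{x}{\sigma\sqrt n}\Big)+O(n^{-1/2}).
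$$

For a non-proximal representation with an arbitrary norm, we claim the Berry–Esseen bound but not the expansion.

### Method

At small frequencies (§4) we use the spectral method of Nagaev, Guivarc'h and Le Page. Our operator acts on functions on the group itself, with an adapted pseudometric. This treats the operator norm directly and avoids the logarithmic loss in (1.1).

At large frequencies (§5) we reduce the problem to a Cramér condition for a cross-ratio, which we prove by a stopping-time coupling. The use of such four-point quantities to exclude arithmeticity goes back to Benoist and Dolgopyat. The passage through loops in §3 follows [GTT, CS].

## 2. Notation and quoted results

The constants $c,C>0$ may change from line to line.

### The coding

There is a finite directed graph, with vertex set $V$, initial vertex $*$ and edges labelled by $S$, with the following properties. Every vertex is reachable from $*$. Multiplying labels, $w\mapsto\bar w$, maps the paths of length $n$ from $*$ bijectively onto $S_n$. This is Cannon's coding; see [CS, §2].

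By [Co], $\#S_n\asymp\lambda^n$ for some $\lambda>1$. Let $A$ be the adjacency matrix. A strongly connected component is *maximal* if its adjacency matrix has spectral radius $\lambda$. We use two known facts.

- No path joins two different maximal components ([CF]; [CS, §2]).
- The coding can be taken *thick*: if $o$ lies in a maximal component and $\Gamma_o$ is the semigroup of labels of loops at $o$, then $\Gamma=B\Gamma_oB$ for a finite set $B\subset\Gamma$ ([GTT, §§2.1, 8]; see also [GMM]).

Let $W_n$ be the set of all paths of length $n$. Let $W_n(x)$ consist of those starting at $x$, and $W_n(x,x')$ of those from $x$ to $x'$. We identify $S_n$ with $W_n(*)$. Give each path the *mass* $\mathfrak m(w)=\lambda^{-|w|}$. Then:

**(M1)** Each $W_n(x)$ injects into $S_n$. Hence $\mathfrak m(W_n)\le C$.

**(M2)** Suppose a nonnegative function on $W_n$ depends on one subpath, or on two disjoint subpaths, at prescribed positions. Its integral is at most $C$ times the integral in which these subpaths vary freely.

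**(M3)** The uniform probability on $W_n(*)$ is at most $C\mathfrak m$. The same holds for any nonempty $W_n(x,x')$ with $x,x'$ in one maximal component.

**(M4)** The paths in $W_n$ avoiding all maximal components have mass at most $Ce^{-cn}$.

For (M1), prepend a fixed path from $*$ to $x$. Then (M2) follows because mass is multiplicative. Properties (M3) and (M4) follow from the growth estimate and the Perron–Frobenius theorem.

A property of paths in $W_n$, or of pairs in $W_n\times W_n$, is *typical* if it fails on a set of mass at most $Ce^{-cn}$.

### Matrices

For $X\in\mathrm{GL}_d(\mathbb R)$, let $\delta(X)$ be the ratio of the second singular value to the first. Choose unit vectors $u_X,v_X$ with $Xv_X=\|X\|u_X$. Then
$$
\big\|X/\|X\|-u_Xv_X^{T}\big\|=\delta(X),\qquad |Xy|\ge\|X\|\,|\langle y,v_X\rangle|.\tag{2.1}
$$
The inequality also holds for singular $X\ne0$. We quote three results.

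**(R1)** Let $\mu$ be a probability measure on $\mathrm{GL}_d(\mathbb R)$ with a finite exponential moment, whose support generates a strongly irreducible proximal semigroup. There is $\gamma_0>0$ such that, for each $\varepsilon>0$ and uniformly in unit vectors $y,y'$,
$$
\mu^{*k}\big\{X:\ \delta(X)>e^{-\gamma_0k}\ \text{ or }\ |\langle Xy',y\rangle|<e^{-\varepsilon k}\|X\|\big\}\le C_\varepsilon e^{-c_\varepsilon k}.
$$
This combines simplicity of the top Lyapunov exponent with the standard large deviation estimates; see [BQ1, Chapters 13–14, in particular Proposition 14.3].

**(R2)** (Goldsheid–Margulis; see [BQ1, Lemma 6.23].) A strongly irreducible subsemigroup of $\mathrm{GL}_d(\mathbb R)$ is proximal if its Zariski closure is.

**(R3)** ([BQ2, Lemma 4.13].) Let $H<\mathrm{GL}_d(\mathbb R)$ be strongly irreducible. There are $\nu\ge1$ and a strongly irreducible proximal representation $\pi$ of $H$ on a subquotient of $\bigwedge^\nu\mathbb R^d$ such that $\|\pi(X)\|\asymp\|X\|^\nu$ on $H$.

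**In §§3–5, $\rho$ is proximal and $q$ is a nonzero seminorm or the spectral radius.** We use the same letter for a path or group element and for its matrix under $\rho$. Put
$$
F(X)=\log\|X\|,\qquad M=\max_{s\in S}\|s\|.
$$
Multiplying by a generator changes $F$ by at most $\log M$, and changes $\delta$ by a factor between $M^{-2}$ and $M^2$.

## 3. Typical paths

**Lemma 3.1.** *There is $\gamma>0$ such that, uniformly in the unit vector $y$, a typical $w\in W_n$ satisfies*
$$
\delta(w)\le e^{-\gamma n},\qquad |\langle u_w,y\rangle|\ge e^{-\gamma n/8},\qquad|\langle v_w,y\rangle|\ge e^{-\gamma n/8}.
$$

*Proof.* Fix $o$ in a maximal component. By thickness, the Zariski closure of $\rho(\Gamma)$ is covered by finitely many two-sided translates of the Zariski closure of $\rho(\Gamma_o)$. The latter is a subgroup of the same dimension, hence of finite index, so it is strongly irreducible and proximal. Therefore $\rho(\Gamma_o)$ is strongly irreducible, and it is proximal by (R2).

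Consider the Parry chain on the component. It traverses an edge $x\to x'$ with probability $r_{x'}/(\lambda r_x)$, where $r$ is a positive right Perron eigenvector. A loop $w$ at $o$ then has probability $\mathfrak m(w)$. Successive excursions from $o$ are independent and identically distributed, and their lengths have exponential tails. Thus (R1) applies to the law $\mu$ of the matrix of one excursion.

For a small fixed $\alpha>0$, the first $\lceil\alpha n\rceil$ excursions have total length at least $n$ with probability at most $Ce^{-cn}$. So the loops of length $n$ made of fewer than $\alpha n$ excursions have mass at most $Ce^{-cn}$. Put $\gamma=\alpha\gamma_0/2$ and $\varepsilon=\gamma/10$, and sum (R1) over $\alpha n\le k\le n$. Outside a set of mass $Ce^{-cn}$, the loops of length $n$ satisfy
$$
\delta(w)\le e^{-2\gamma n},\qquad|\langle wy',y\rangle|\ge e^{-\gamma n/10}\|w\|.
$$
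The constants are uniform in the unit vectors $y,y'$.

Write each $g\in S_n$ as $b\bar wb'$, with $b,b'\in B$ and $w$ a loop of length $n+O(1)$. Note that $\langle gy,y\rangle=\langle wb'y,b^Ty\rangle$. Summing over the boundedly many choices of $b,b'$ and $|w|$, we see that all but $Ce^{-cn}\lambda^n$ elements of $S_n$ satisfy
$$
\delta(g)\le Ce^{-2\gamma n},\qquad|\langle gy,y\rangle|\ge ce^{-\gamma n/10}\|g\|.
$$
For large $n$, (2.1) then gives $|\langle u_g,y\rangle\langle v_g,y\rangle|\ge e^{-\gamma n/8}$. Now apply (M1). ∎

Define a bounded pseudometric on $\Gamma$ by
$$
d_0(g,g')=\max_{s\in S}\big|F(gs)-F(g)-F(g's)+F(g')\big|.
$$

**Lemma 3.2.**

*(a) Let $1\le\ell\le n$, and let $a,b$ be the prefix and suffix of length $\ell$ of $w\in W_n$. Outside a set of mass $Ce^{-c\ell}$,*
$$
\delta(w)\le e^{-\gamma\ell},\qquad u_w=\pm u_a+O(e^{-\gamma\ell}),\qquad v_w=\pm v_b+O(e^{-\gamma\ell}).
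$$

*(b) For each $\varepsilon>0$ there are $r\in(0,1)$ and $n_0$ such that, for all $n\ge n_0$ and all unit $y$,*
$$
\mathfrak m\{w\in W_n:\ |\langle u_w,y\rangle|<r\ \text{ or }\ |\langle v_w,y\rangle|<r\}\le\varepsilon.
$$

*(c) Uniformly in $g,g'\in\Gamma$, we have $\int_{W_n}d_0(gw,g'w)\,d\mathfrak m(w)\le Ce^{-cn}$.*

*Proof.* (a) For $s\in S$ we have $u_{Xs}=Xsv_{Xs}/\|Xs\|$. By (2.1), this vector is within $M^2\delta(X)$ of the line $\mathbb Ru_X$. Hence
$$
u_{Xs}=\pm u_X+O(\delta(X)),\qquad v_{sX}=\pm v_X+O(\delta(X)),\tag{3.1}
$$
the second estimate following by transposition. By Lemma 3.1 and (M2), outside a set of mass $Ce^{-c\ell}$, every prefix and suffix of $w$ of length $k\ge\ell$ has $\delta\le e^{-\gamma k}$. Sum (3.1) over these prefixes and suffixes.

(b) Fix $\ell$ large. Apply (a), and apply Lemma 3.1 to $a$ and $b$. We may take $r=\frac12e^{-\gamma\ell/8}$.

(c) For typical $w$ we have $\delta(w)\le e^{-\gamma n}$ and $|gu_w|\ge e^{-\gamma n/8}\|g\|$. By (2.1),
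$$
\frac{\|gw\|}{\|w\|}=|gu_w|+O(\|g\|e^{-\gamma n}),\qquad \frac{\|gws\|}{\|w\|}=|gu_w|\,|s^Tv_w|+O(\|g\|e^{-\gamma n}).
$$
Thus $F(gws)-F(gw)=\log|s^Tv_w|+O(e^{-\gamma n/2})$, and the same holds for $g'$. On the exceptional set, use that $d_0$ is bounded. ∎

We next show that $\log q-F$ is almost determined by the two ends of a path. Put $R_0=0$, and for $\ell\ge1$ and $a,b\in W_\ell$ put
$$
R_\ell(a,b)=\max\{\log q(u_av_b^T),\,-\gamma\ell\}.
$$
Then $|R_\ell|\le C\ell$. Let $a^-$ be $a$ without its last edge, and $b^-$ be $b$ without its first edge. For a path $w$ of length at least $2\ell$, let $R_\ell(w)$ be the value of $R_\ell$ on its prefix and suffix of length $\ell$. Define
$$
G_n(w)=F(w)+R_{\lfloor n/4\rfloor}(w),\qquad w\in W_n.
$$

**Lemma 3.3.**

*(a) $\iint_{W_\ell\times W_\ell}|R_\ell(a,b)-R_{\ell-1}(a^-,b^-)|\,d\mathfrak m\,d\mathfrak m\le Ce^{-c\ell}$.*

*(b) A typical $w\in W_n$ satisfies $|\log q(w)-G_n(w)|\le Ce^{-cn}$.*

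*Proof.* On matrices of rank one, $\operatorname{sr}=|\operatorname{tr}|$. So on such matrices $q$ always agrees with a nonzero seminorm. By Hahn–Banach there is a matrix $T\ne0$ with $q(uv^T)\ge|\langle Tu,v\rangle|$ for all $u,v$. Apply Lemma 3.1 to $a$ with $y=v_T$, and then to $b$ with $y=Tu_a/|Tu_a|$. This shows that a typical pair $(a,b)$ satisfies
$$
q(u_av_b^T)\ge ce^{-\gamma\ell/4}.\tag{3.2}
$$

By (3.1), a typical pair also satisfies $u_av_b^T=\pm u_{a^-}v_{b^-}^T+O(e^{-\gamma\ell})$. The integrand in (a) is then $O(e^{-\gamma\ell/2})$. It is always $O(\ell)$, so (a) follows.

For (b), let $\ell=\lfloor n/4\rfloor$. By Lemma 3.2(a) and (M2), the ends $a,b$ of a typical $w$ satisfy (3.2), and one of the matrices $X=\pm w/\|w\|$ satisfies
$$
\|X-u_av_b^T\|\le\eta:=Ce^{-\gamma\ell}.
$$
This proves (b) for seminorms.

For the spectral radius, put $\tau=\langle u_a,v_b\rangle$. By (3.2), $\eta/\tau^2=O(e^{-\gamma\ell/2})$. The identity
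$$
(\zeta-u_av_b^T)^{-1}=\zeta^{-1}\big(1+(\zeta-\tau)^{-1}u_av_b^T\big)
$$
shows that each eigenvalue $\zeta$ of $X$ satisfies $|\zeta|\,|\zeta-\tau|\le3\eta$. Hence each eigenvalue is within $6\eta/|\tau|$ of $0$ or of $\tau$. Since $|\operatorname{tr}X-\tau|\le d\eta$, for large $n$ they are not all within that distance of $0$. Therefore $\operatorname{sr}(X)=|\tau|(1+O(\eta/\tau^2))$, as required. ∎

## 4. Small frequencies

Let $p$ be the least common multiple of the periods of the maximal components.

**Proposition 4.1.** *On a disc about $0$ there are holomorphic functions $P$ and $H_j$, $j\in\mathbb Z/p\mathbb Z$, such that, uniformly on the disc,*
$$
\mathbb E_ne^{zG_n}=e^{nP(z)}\big(H_j(z)+O(|z|e^{-cn})\big),\qquad j=n\bmod p.
$$
*They are real on the real axis, with $P(0)=0$ and $H_j(0)=1$. The function $P$ does not depend on $q$.*

*Proof.* We shrink the disc finitely many times.

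**Step 1: the operator.** By Lemma 3.2(c), we can fix $\beta\in(0,1)$ so that the pseudometrics
$$
D_x(g,g')=\sum_{k\ge0}\beta^{-k}\int_{W_k(x)}d_0(gw,g'w)\,d\mathfrak m(w),\qquad x\in V,
$$
are bounded. By construction,
$$
d_0\le D_x,\qquad\lambda^{-1}\sum_{e:x\to x'}D_{x'}(g\bar e,g'\bar e)\le\beta D_x(g,g'),\tag{4.1}
$$
where the sum is over the edges leaving $x$.

For $f:\Gamma\times V\to\mathbb C$, let $[f]$ be the least constant such that $|f(g,x)-f(g',x)|\le[f]D_x(g,g')$ for all $g,g',x$. The functions with $\|f\|_{\mathcal B}=\|f\|_\infty+[f]<\infty$ form a Banach algebra $\mathcal B$. Set
$$
L_zf(g,x)=\lambda^{-1}\sum_{e:x\to x'}e^{z(F(g\bar e)-F(g))}f(g\bar e,x').
$$
By (4.1), $L_z$ is an entire family of bounded operators on $\mathcal B$, and $[L_0f]\le\beta[f]$.

**Step 2: one component.** For a component $\mathcal C$, let $L_{z,\mathcal C}$ be the diagonal block of $L_z$ acting on functions on $\Gamma\times\mathcal C$. The functions independent of $g$ form a finite-dimensional $L_{0,\mathcal C}$-invariant subspace. On it, the operator is the corresponding block of $A/\lambda$. On the quotient space, $[\cdot]$ is an equivalent norm because the $D_x$ are bounded, so the spectral radius there is at most $\beta$.

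Choose $\theta\in(\beta,1)$ larger than the modulus of every eigenvalue of $A/\lambda$ in the open unit disc. For small $z$, the Perron–Frobenius theorem and analytic perturbation theory describe the spectrum of $L_{z,\mathcal C}$ in $\{|\zeta|\ge\theta\}$.

- If $\mathcal C$ is not maximal, it is empty.
- If $\mathcal C$ is maximal with period $p_{\mathcal C}$, it consists of simple eigenvalues $\omega e^{P_{\mathcal C}(z)}$, where $\omega^{p_{\mathcal C}}=1$. The function $P_{\mathcal C}$ is holomorphic and $P_{\mathcal C}(0)=0$.

The same $P_{\mathcal C}$ serves for all $\omega$, because multiplication by $\omega^i$ on the $i$-th cyclic class conjugates $L_{z,\mathcal C}$ to $\omega L_{z,\mathcal C}$. For real $z$ the operator is real, so $P_{\mathcal C}(z)$ is real.

**Step 3: all maximal components have the same $P_{\mathcal C}$.** Similar comparisons for hyperbolic metrics appear in work of Cantrell–Tanaka and Cantrell–Reyes. Fix $o$ in a maximal component $\mathcal C$. For small real $z$, put
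$$
Z_n=\lambda^{-n}\sum_{g\in S_n}e^{zF(g)},\qquad Z_{n,\mathcal C}=(L_{z,\mathcal C}^n1)(\mathrm{id},o).
$$
By Step 2, $Z_{n,\mathcal C}=c_n(z)e^{nP_{\mathcal C}(z)}+O(\theta^n)$, where $c_n$ is continuous in $z$ and periodic in $n$. Also $c_n(0)>0$ by Perron–Frobenius. Hence $\frac1n\log Z_{n,\mathcal C}\to P_{\mathcal C}(z)$.

By (M1) and thickness,
$$
Z_{n,\mathcal C}\le Z_n\le C\sum_{|k-n|\le C}Z_{k,\mathcal C}.
$$
Thus $P_{\mathcal C}(z)=\lim\frac1n\log Z_n$ for small real $z$. By the identity theorem, all the $P_{\mathcal C}$ equal a single function $P$.

**Step 4: the whole graph.** The operator $L_z$ is block triangular. Each block of its resolvent is a finite sum, over chains of distinct components, of products of diagonal resolvents and off-diagonal blocks. A chain contains at most one maximal component. So in $\{|\zeta|\ge\theta\}$ the resolvent has at most simple poles, located at the points $\omega e^{P(z)}$ with $\omega^p=1$. Contour integration gives
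$$
L_z^n=e^{nP(z)}\sum_{\omega^p=1}\omega^n\Pi_\omega(z)+O(\theta^n)\tag{4.2}
$$
in operator norm, uniformly for small $z$. Here $\Pi_\omega(z)$ is the spectral projection defined by a small fixed circle about $\omega$, and it is holomorphic in $z$.

**Step 5: the ends of the path.** Put $\chi_0=1$ and
$$
\chi_\ell(a,b)=e^{zR_\ell(a,b)}-e^{zR_{\ell-1}(a^-,b^-)}\qquad(\ell\ge1).
$$
For $a\in W_\ell(*)$, with terminal vertex $x_a$, define
$$
f_{z,a}(g,x)=\int_{W_\ell(x)}e^{z(F(gb)-F(g))}\chi_\ell(a,b)\,d\mathfrak m(b).
$$
This is a holomorphic $\mathcal B$-valued function of $z$. Telescoping gives the exact identity
$$
\int_{W_n(*)}e^{zG_n}\,d\mathfrak m=\sum_{\ell=0}^{\lfloor n/4\rfloor}\int_{W_\ell(*)}e^{zF(a)}\,(L_z^{n-2\ell}f_{z,a})(\bar a,x_a)\,d\mathfrak m(a).\tag{4.3}
$$
We claim that, for $|z|\le1$,
$$
\int_{W_\ell(*)}|e^{zF(a)}|\,\|f_{z,a}\|_{\mathcal B}\,d\mathfrak m(a)\le Ce^{C|z|\ell-c\ell}.\tag{4.4}
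$$

To prove this, let $\ell\ge1$ and put
$$
J(a,b)=|R_\ell(a,b)-R_{\ell-1}(a^-,b^-)|,\qquad J(a)=\int_{W_\ell}J(a,b)\,d\mathfrak m(b).
$$
Both are $O(\ell)$, and $|\chi_\ell(a,b)|\le e^{C|z|\ell}J(a,b)$. In particular, $\|f_{z,a}\|_\infty\le e^{C|z|\ell}J(a)$.

Let $b_k$ be the prefix of $b$ of length $k$. Writing $F(gb)-F(g)$ as a sum of one-step increments gives
$$
|f_{z,a}(g,x)-f_{z,a}(g',x)|\le e^{C|z|\ell}\sum_{k<\ell}I_k,\qquad I_k=\int_{W_\ell(x)}d_0(gb_k,g'b_k)J(a,b)\,d\mathfrak m(b).
$$
By the definition of $D_x$, the function $d_0(gb_k,g'b_k)$ has integral at most $C\beta^kD_x(g,g')$ and supremum at most $\lambda^kD_x(g,g')$. Therefore
$$
I_k\le\min\{C\ell\beta^k,\ \lambda^kJ(a)\}\,D_x(g,g').
$$
Choose $\alpha\in(0,1)$ with $\beta^{1-\alpha}\lambda^\alpha<1$. Bound the minimum by the geometric mean with weights $1-\alpha$ and $\alpha$, and sum over $k$. We obtain
$$
\|f_{z,a}\|_{\mathcal B}\le C\ell e^{C|z|\ell}J(a)^\alpha.
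$$
Hölder's inequality and Lemma 3.3(a) now give (4.4).

Insert (4.2) into (4.3). For small $z$, the $\ell$-th term equals $e^{nP(z)}E_{j,\ell}(z)+O(\theta^{n/2}e^{-c\ell})$, where
$$
E_{j,\ell}(z)=e^{-2\ell P(z)}\sum_{\omega^p=1}\omega^{j-2\ell}\int_{W_\ell(*)}e^{zF(a)}(\Pi_\omega(z)f_{z,a})(\bar a,x_a)\,d\mathfrak m(a).
$$
By (4.4), $|E_{j,\ell}|\le Ce^{-c\ell}$ on a small disc. Hence $E_j=\sum_{\ell\ge0}E_{j,\ell}$ is holomorphic there, and (4.3) equals $e^{nP(z)}(E_j(z)+O(e^{-cn}))$.

At $z=0$ this says $\lambda^{-n}\#S_n=E_j(0)+O(e^{-cn})$, so $E_j(0)>0$. Dividing gives the proposition with $H_j=E_j/E_j(0)$ and error $O(e^{-cn})$. The error is holomorphic and vanishes at $0$, so Schwarz's lemma supplies the factor $|z|$. On the real axis, $H_j$ is a limit of real functions. ∎

## 5. Large frequencies

Put
$$
\Delta(a,a';b,b')=F(ab)-F(a'b)-F(ab')+F(a'b').
$$

**Lemma 5.1 (Cramér condition).** *For each $t_0>0$ there are $\eta\in(0,1)$ and $N_0$ with the following property. Let $N\ge N_0$, and let $x,x',x''$ lie in one maximal component, with $W_N(x,x')$ and $W_N(x',x'')$ nonempty. Let $a,a'$ be uniform in the first set and $b,b'$ uniform in the second, all independent. Then*
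$$
\mathbb E\cos\big(t\Delta(a,a';b,b')\big)\le1-\eta\qquad\text{for }t_0\le|t|\le e^{\gamma N/4}.
$$

*Proof.* **Step 1: we may couple $b$ and $b'$.** Put $\vartheta(b)=e^{it(F(ab)-F(a'b))}$. Then
$$
|\vartheta(b)-\vartheta(b')|^2=2-2\cos\big(t\Delta(a,a';b,b')\big).
$$
Let $(b,b^*)$ be any pair, independent of $(a,a',b')$, with both marginals uniform in $W_N(x',x'')$. The triangle inequality in $L^2$, passing through $\vartheta(b')$, gives
$$
\mathbb E|\vartheta(b)-\vartheta(b^*)|^2\le4\,\mathbb E|\vartheta(b)-\vartheta(b')|^2.
$$
It therefore suffices to find a constant $c_1>0$ and, for each $t$, such a coupling with
$$
\mathbb P\big(c_1\le|t\Delta(a,a';b,b^*)|\le2\big)\ge\tfrac12.\tag{5.1}
$$

**Step 2: multilinear forms.** By Lemma 3.2(b) and (M3), fix $r\in(0,1)$ with the following property. Let $w$ be uniform among the paths of a given, sufficiently large, length between two given vertices of a maximal component. Then each of the random vectors $Y=u_w$ and $Y=v_w$ satisfies
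$$
\mathbb P(|\langle Y,y\rangle|<r)\le1/50\quad\text{for all unit }y.
$$
If $Y_1,\dots,Y_k$ are independent vectors with this property and $\mathcal L$ is a $k$-linear form, then
$$
\mathbb P\big(|\mathcal L(Y_1,\dots,Y_k)|<r^k\|\mathcal L\|\big)\le k/50.\tag{5.2}
$$
Indeed, start with unit vectors at which $\|\mathcal L\|$ is attained, and replace them by the $Y_i$ one at a time. Each replacement multiplies the absolute value by at least $r$, except with conditional probability at most $1/50$.

**Step 3: the coupling.** Put
$$
\kappa=\tfrac12r^4\min(t_0,1),\qquad\tau=\kappa/|t|<1.
$$
Read $b$ from the left. Stop at the first prefix $h$ with $\delta(h)\le\tau$, or at length $\lfloor N/2\rfloor$ if that comes first. For large $N$ we have $e^{-\gamma\lfloor N/2\rfloor}\le\tau$. The empty prefix has $\delta=1$. So by Lemma 3.1, with probability $1-O(e^{-cN})$,
$$
\tau/M^2\le\delta(h)\le\tau.\tag{5.3}
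$$

Write $b=hw$. Given $h$, the path $w$ is uniform among the paths of length $N-|h|\ge N/2$ from the end of $h$ to $x''$. Let $w'$ be a conditionally independent copy of $w$, and set $b^*=hw'$. Then $b^*$ is uniform.

**Step 4: the size of $\Delta$.** Condition on a prefix $h$ satisfying (5.3). Write $X=h/\|h\|$ and
$$
v=v_a,\quad v'=v_{a'},\quad u=u_w,\quad u'=u_{w'}.
$$
These four vectors are conditionally independent. The bilinear form $\langle v,Xu\rangle$ has norm $1$. The four-linear form
$$
\mathcal L=\langle v,Xu\rangle\langle v',Xu'\rangle-\langle v',Xu\rangle\langle v,Xu'\rangle=\langle v\wedge v',Xu\wedge Xu'\rangle
$$
has norm $\|\bigwedge^2X\|=\delta(h)$.

By (5.2) and Lemma 3.1, the following hold together with conditional probability at least $1-12/50-O(e^{-cN})$:

- the four brackets $\langle v,Xu\rangle,\langle v',Xu'\rangle,\langle v',Xu\rangle,\langle v,Xu'\rangle$ have modulus in $[r^2,1]$;
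- $r^4\delta(h)\le|\mathcal L|\le\delta(h)$;
- each of $a,a',w,w'$ has $\delta\le e^{-\gamma N/2}$.

On this event, (2.1) gives
$$
F(ahw)=F(a)+F(h)+F(w)+\log|\langle v,Xu\rangle|+O(e^{-\gamma N/2}),
$$
and likewise for the other three products. Hence
$$
\Delta(a,a';b,b^*)=\log|1+\xi|+O(e^{-\gamma N/2}),\qquad\xi=\frac{\mathcal L}{\langle v',Xu\rangle\langle v,Xu'\rangle}.
$$
By (5.3), $r^4\tau/M^2\le|\xi|\le\tau/r^4$. The choice of $\kappa$ gives $|\xi|\le\frac12$ and $|t\xi|\le\frac12$. In this range $|\xi|/2\le|\log(1+\xi)|\le2|\xi|$, so
$$
\frac{\kappa r^4}{2M^2}\le|t\log(1+\xi)|\le1.
$$
Finally, $|t|e^{-\gamma N/2}\le e^{-\gamma N/4}$. Thus (5.1) holds for large $N$, with $c_1=\kappa r^4/(4M^2)$. ∎

**Proposition 5.2.** *For each $t_0>0$ there are $c,C>0$ such that*
$$
|\mathbb E_ne^{itG_n}|\le Ce^{-c\sqrt n}\qquad\text{for }t_0\le|t|\le e^{c\sqrt n}.
$$

*Proof.* Let $n$ be large, $N=\lfloor\sqrt n\rfloor$ and $m=\lfloor n/N\rfloor$. Cut $w\in W_n(*)$ into blocks $w_1,\dots,w_m$. The last has length in $[N,2N)$, and the others have length $N$. Put
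$$
\widetilde G=F(w_1)+\sum_{i=1}^{m-1}\big(F(w_iw_{i+1})-F(w_i)\big)+R_N(w).
$$
With $g_i=w_1\cdots w_{i-1}$, we have exactly
$$
F(w)=F(w_1)+\sum_{i=1}^{m-1}\big(F(g_iw_iw_{i+1})-F(g_iw_i)\big).
$$
The $i$-th terms of the two sums differ by at most $\sum_hd_0(g_ih,h)$, where $h$ runs over the prefixes of $w_iw_{i+1}$ of length at least $N$. Each summand has expectation at most $Ce^{-cN}$: fix $g_i$, integrate over $h$ by Lemma 3.2(c), and use (M1) and (M3) for the rest of the path. Also, Lemma 3.3(a) gives $\mathbb E_n|R_{\lfloor n/4\rfloor}-R_N|\le Ce^{-cN}$. Therefore
$$
\mathbb E_n|G_n-\widetilde G|\le Cne^{-cN}.\tag{5.4}
$$

Condition on $w_1$, on $w_m$, and on the terminal vertices $x_i$ of all the blocks. This fixes $R_N(w)$. By (M4), except with probability $Ce^{-cN}$, both $w_1$ and $w_m$ visit a maximal component. It must then be the same component, and it contains $x_1,\dots,x_{m-1}$. Assume this holds.

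The blocks $w_2,\dots,w_{m-1}$ are conditionally independent, and $w_i$ is uniform in $\Omega_i=W_N(x_{i-1},x_i)$. Give each $\Omega_i$ its uniform probability. Let $T_i:L^2(\Omega_{i+1})\to L^2(\Omega_i)$ have kernel $e^{it(F(ab)-F(a))}$. The conditional expectation of $e^{it\widetilde G}$ has the form
$$
\langle T_2\cdots T_{m-2}f,\,f'\rangle\qquad\text{with }|f|=|f'|=1.
$$
Expanding the trace and using Lemma 5.1,
$$
\|T_i\|^4\le\operatorname{tr}\big((T_iT_i^*)^2\big)=\mathbb E\cos\big(t\Delta(a,a';b,b')\big)\le1-\eta.
$$
Together with (5.4), this gives, for $t_0\le|t|\le e^{\gamma N/4}$,
$$
|\mathbb E_ne^{itG_n}|\le(1-\eta)^{(m-3)/4}+Ce^{-cN}+C|t|ne^{-cN}.
$$
Since $m$ and $N$ are both comparable to $\sqrt n$, the proposition follows. ∎

## 6. Proofs of the main results

### Theorem A for proximal representations

**The constants.** Put $\Lambda=P'(0)$. Taking logarithms in Proposition 4.1 and applying Cauchy's estimates gives
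$$
\mathbb E_nG_n=n\Lambda+H_j'(0)+o(1),\qquad\operatorname{Var}_nG_n=nP''(0)+O(1).\tag{6.1}
$$
If $P''(0)\le0$, the variances are bounded. For a small fixed $t>0$ we would then have
$$
|\mathbb E_ne^{itG_n}|\ge1-\tfrac12t^2\operatorname{Var}_nG_n\ge\tfrac12,
$$
contradicting Proposition 5.2. Thus $\sigma^2:=P''(0)>0$.

For $q=\|\cdot\|$ we have $G_n=F$. The sphere $S_n$ is stable under inversion, and $\|g\|\|g^{-1}\|\ge1/\delta(g)\ge1$. Lemma 3.1 therefore gives $2\mathbb E_nF\ge\gamma n(1-o(1))$. So $\Lambda>0$.

The large deviation bound for $G_n$ follows from Markov's inequality and Proposition 4.1 at small real $z$. Lemma 3.3(b) transfers it to $\log q$.

**Smoothing.** Write
$$
P(z)=\Lambda z+\sigma^2z^2\big(\tfrac12+P_1(z)\big),\qquad P_1(0)=0.
$$
Choose $t_0$ so that the closed disc $|z|\le2t_0$ lies inside the disc of Proposition 4.1 and $|P_1|\le\frac14$ on it. Let $\chi:\mathbb R\to[0,1]$ be smooth and even, equal to $1$ on $[-t_0,t_0]$ and supported in $[-2t_0,2t_0]$. Let $f_n$ be the real Schwartz function with
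$$
\widehat f_n(t):=\int e^{itx}f_n(x)\,dx=\chi(t)H_j(it)e^{nP(it)}.
$$
Then $\int f_n=1$, $|\widehat f_n(t)|\le Ce^{-n\sigma^2t^2/4}$ and $\|f_n\|_\infty\le C$.

Esseen's inequality [Pe, Chapter V], which allows $f_n$ to change sign, states that
$$
\sup_x\Big|\mathbb P_n(G_n\le x)-\int_{-\infty}^xf_n\Big|\le C\int_{-T}^T\frac{|\mathbb E_ne^{itG_n}-\widehat f_n(t)|}{|t|}\,dt+\frac{C\|f_n\|_\infty}{T}.
$$
Take $T=e^{c\sqrt n}$ as in Proposition 5.2. Use Proposition 4.1 for $|t|\le t_0$. For $|t|>t_0$, use Proposition 5.2 and the bound on $\widehat f_n$. After decreasing $c$, the right side is at most $Ce^{-c\sqrt n}$. Since $f_n$ is bounded, Lemma 3.3(b) then gives
$$
\sup_x\Big|\mathbb P_n(\log q(g)\le x)-\int_{-\infty}^xf_n\Big|\le Ce^{-c\sqrt n}.\tag{6.2}
$$

**Expansion.** Put $\epsilon=n^{-1/2}$. The rescaled function $\sigma\sqrt n\,f_n(n\Lambda+\sigma\sqrt n\,x)$ has Fourier transform
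$$
\psi_n(\xi)=\chi(\epsilon\xi/\sigma)\,e^{-\xi^2/2}\,U(\epsilon,\xi),\qquad U(\epsilon,\xi)=H_j(i\epsilon\xi/\sigma)\,e^{-\xi^2P_1(i\epsilon\xi/\sigma)}.
$$
For $k\ge1$ and $|\epsilon\xi|\le\sigma t_0$, differentiation gives
$$
|\partial_\epsilon^kU|\le C_k(|\xi|^k+|\xi|^{3k})e^{\xi^2/4}.
$$
Moreover, $\partial_\epsilon^kU(0,\xi)/k!=A_{k,j}(i\xi)$, where $A_{k,j}$ is a real polynomial of degree at most $3k$ with no constant term. Taylor's theorem yields
$$
\Big|\psi_n(\xi)-e^{-\xi^2/2}\Big(1+\sum_{k=1}^K\epsilon^kA_{k,j}(i\xi)\Big)\Big|\le C_K\epsilon^{K+1}|\xi|e^{-\xi^2/8}\tag{6.3}
$$
for $|\xi|\le\sigma t_0\sqrt n$. For larger $|\xi|$, both terms on the left are $O_K(e^{-\xi^2/4})$, so (6.3) still holds.

Define $Q_{k,j}$ by $Q_{k,j}\varphi=A_{k,j}(-d/dx)\varphi$. For a bounded interval $I$ we have $|\widehat{1_I}(\xi)|\le\min(|I|,2/|\xi|)$. By Fourier inversion and (6.3), the integrals over $I$ of the rescaled $f_n$ and of the expansion differ by at most $C_K\min(|I|,1)\epsilon^{K+1}$. This extends to unbounded intervals by passing to the limit. Combining it with (6.2) proves Theorem A for proximal $\rho$. The first polynomial is
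$$
Q_{1,j}(x)=\frac{H_j'(0)}{\sigma}\,x+\frac{P'''(0)}{6\sigma^3}(x^3-3x).\tag{6.4}
$$

### Removing proximality

Apply (R3) to the Zariski closure $H$ of $\rho(\Gamma)$, and put $\rho'=\pi\circ\rho$. Since $\pi$ is polynomial, $\rho'(\Gamma)$ is Zariski dense in $\pi(H)$. It is therefore strongly irreducible, and it is proximal by (R2).

The dimension of $\rho'$ is at least $2$. Otherwise $\|X\|\|X^{-1}\|$ would be bounded on $H$, and $\rho(\Gamma)$ would be relatively compact in $\mathrm{PGL}_d(\mathbb R)$.

By (R3) and Gelfand's formula,
$$
\log\|\rho(g)\|=\tfrac1\nu\log\|\rho'(g)\|+O(1),\qquad\operatorname{sr}(\pi(X))=\operatorname{sr}(X)^\nu\quad(X\in H).\tag{6.5}
$$
Case 1 follows from the theorem for $\rho'$, with $\Lambda$ and $\sigma$ divided by $\nu$.

In case 3, orthogonal complements of $H$-invariant subspaces of $\bigwedge^\nu\mathbb R^d$ are invariant. So $\pi$ can be realised on an invariant subspace, and then $\pi(X^T)=\pi(X)^T$. Consequently
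$$
\|\pi(X)\|^2=\operatorname{sr}(\pi(X^TX))=\operatorname{sr}(X^TX)^\nu=\|X\|^{2\nu}.
$$
Thus case 3 also follows from the theorem for $\rho'$. ∎

### Proof of Corollary B

For $q$ as in Theorem A, take $K=0$ and $I=(-\infty,x]$. The event $q(\rho(g))=0$ has exponentially small probability by the large deviation bound.

For an arbitrary norm $q$, (6.5) gives $\log q(\rho(g))=\frac1\nu\log\|\rho'(g)\|+O(1)$. The bounded error shifts the argument of $\Phi$ by $O(n^{-1/2})$, and $\Phi$ is Lipschitz. This proves the upper bound.

For the lower bound, let $\rho$ be proximal. For any norm $q$ we have $|\log q-G_n|\le Cn$ on $S_n$. Hence Lemma 3.3(b) and (6.1) give
$$
\mathbb E_n\log q=n\Lambda+H_j'(0)+o(1).
$$
Take the operator norm $q(X)=\|YXY^{-1}\|$, with $Y$ invertible, and put $k=\|Y\|\|Y^{-1}\|$. For every $g$ we have $q(g)\ge\|g\|/k$. Also, by (2.1),
$$
q(g)/\|g\|\ge|Yu_g|\,|(Y^{-1})^Tv_g|-k\delta(g).
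$$
By Lemmas 3.1 and 3.2(b), there is $r>0$, independent of $Y$, such that for large $n$ the right side is at least $kr^2/2$ with probability at least $3/4$. For large $k$ this gives
$$
\mathbb E_n\log q-\mathbb E_nF\ge\tfrac34\log(kr^2/2)-\tfrac14\log k.
$$
The right side tends to infinity with $k$. We can therefore choose $Y$ so that $H_j'(0)>0$ for every $j$. By (6.4), no $Q_{1,j}$ is then the zero polynomial. Theorem A with $K=1$ gives the lower bound. ∎

### Proof of Corollary C

Apply Theorem A with $K=0$ and $I=(\sigma\sqrt n)^{-1}[x,x+\eta]$, and divide by $|I|$. The average of $\varphi$ over $I$ is $\varphi(x/(\sigma\sqrt n))+O(n^{-1/2})$. Take the constant in the corollary to be half the constant $c$ of Theorem A. Then the remaining error $Ce^{-c\sqrt n}/|I|$ is also $O(n^{-1/2})$. ∎
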